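\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{On vertical lines of zeros of linear combinations of Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Righetti proved that a linear combination of orthogonal Euler products, subject to the Ramanujan conjecture if there are three or more terms, has no isolated vertical lines of zeros for $\sigma>1$. We remove both orthogonality and the bounds on the coefficients: it suffices that one of the $N$ products differs from each of the others at $2N-1$ primes. The real parts of the zeros then have an absolutely continuous distribution, and for this the number $2N-1$ is best possible for every $N$. We also extend the distribution result to the left of $\sigma=1$, and in the orthogonal case with bounded prime coefficients we determine which sets arise as the closure of the real parts.
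\end{abstract}

\maketitle

\section{Introduction}

Let $L(s)\not\equiv0$ be a Dirichlet series which converges absolutely for $\sigma>1$, and let $\ZZ(L)$ be the closure in $(1,\infty)$ of the set of real parts of its zeros. This set is bounded. If $\beta$ is an isolated point of $\ZZ(L)$, we call $\sigma=\beta$ an \emph{isolated line}. By work of Jessen and Tornehave \cite[Theorems 8 and 31]{JT} (see \cite[\S1]{R2}), for every $\eps>0$ the set $\ZZ(L)\cap[1+\eps,\infty)$ consists of finitely many intervals and points.

For an Euler product $\ZZ(L)$ is empty. For linear combinations of Euler products it is usually not, as shown by Davenport and Heilbronn \cite{DH}, Saias and Weingartner \cite{SW}, Booker and Thorne \cite{BT} and Righetti \cite{R1}. Bombieri and Ghosh \cite[p.~230]{BG} conjectured that for a combination of two or more $L$-functions $\ZZ(L)$ is a single interval $(1,\sigma^*]$. Righetti \cite{R2} disproved this, and showed that under suitable hypotheses there are at least no isolated lines.

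To state his result we fix some notation. By an \emph{Euler product} we mean a function $F(s)=\sum_n a_F(n)n^{-s}=\prod_pF_p(s)$ with
\[
\log F_p(s)=\sum_{k\ge1}\frac{b_F(p^k)}{p^{ks}},\qquad \sum_p\sum_{k\ge1}\frac{|b_F(p^k)|}{p^{k\sigma}}<\infty\quad(\sigma>1).
\]
The constant $1$ is allowed. The products $F_1,\dots,F_N$ are \emph{orthogonal} if
\[
\sum_{p\le x}\frac{a_{F_i}(p)\overline{a_{F_j}(p)}}{p}=(m_{i,j}+o(1))\log\log x,
\]
where $m_{i,i}>0$, and $m_{i,j}=0$ for $i\ne j$. The main theorems of \cite{R2} assume orthogonality, $b_{F_j}(p^k)\ll p^{k\theta}$ for some $\theta<\frac12$, and $c_j\neq0$. They state that $c_1F_1+c_2F_2$ has no isolated lines, and that the same holds for $\sum_{j\le N}c_jF_j-c$ with $N\ge3$ if moreover $a_{F_j}(n)\ll_\eps n^\eps$. The proofs follow Borchsenius and Jessen \cite{BJ} and Lee \cite{Lee}, and proceed by showing that the real parts of the zeros have a continuous density. Later Sepulcre and Vidal \cite{SV} excluded isolated lines for almost periodic functions with at least three exponents, when the exponents are linearly independent over $\mathbb Q$.

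We show that the existence of a density, and with it the absence of isolated lines, is already forced by finitely many Euler factors. Put
\[
d(F,G)=\#\{p\mid F_p\ne G_p\},
\]
and let $N_L(E;T_1,T_2)$ count, with multiplicity, the zeros $\beta+i\gamma$ of $L$ with $\beta\in E$ and $T_1<\gamma\le T_2$.

\begin{theorem}\label{main}
Let $N\ge2$, let $F_1,\dots,F_N$ be Euler products, and let $L=\sum_{j=1}^Nc_jF_j$ with $c_j\in\C$ and $c_1\ne0$. Suppose that
\begin{equation}\label{hyp}
d(F_1,F_j)\ge2N-1,\qquad j=2,\dots,N.
\end{equation}
Then there is a locally integrable function $h\ge0$ on $(1,\infty)$ such that
\begin{equation}\label{dens}
\lim_{T_2-T_1\to\infty}\frac{N_L(I;T_1,T_2)}{T_2-T_1}=\int_Ih(\sigma)\,d\sigma
\end{equation}
for every $I=[\sigma_1,\sigma_2]$ with $1<\sigma_1\le\sigma_2$, and the measure $h\,d\sigma$ has support $\ZZ(L)$. In particular, each vertical line in $\sigma>1$ contains $o(T)$ zeros up to height $T$, and $L$ has no isolated lines.
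\end{theorem}

Orthogonal products differ from each other, and from $1$, at infinitely many primes. Hence Theorem \ref{main} contains both main theorems of \cite{R2}. It also applies to families for which the Ramanujan conjecture or orthogonality is unknown, or orthogonality is false.

\begin{corollary}
Let $F_1,\dots,F_N$ be distinct functions in the Selberg class, or the finite $L$-functions of distinct unitary cuspidal automorphic representations of groups $\mathrm{GL}_{n_j}(\mathbb A_{\mathbb Q})$. If $L=\sum_jc_jF_j-c$ is not constant, then the conclusions of Theorem \ref{main} hold, and $\ZZ(L)$ is a locally finite union of intervals of positive length.
\end{corollary}

\begin{proof}
These functions are Euler products in our sense. By strong multiplicity one, any two distinct functions among $1,F_1,\dots,F_N$ differ at infinitely many primes; see Murty and Murty \cite{MM} and Jacquet and Shalika \cite{JS}. The last assertion follows from the result of Jessen and Tornehave quoted above.
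\end{proof}

The bound in \eqref{hyp} cannot be lowered for any $N$.

\begin{theorem}\label{sharp}
Let $N\ge2$ and $\beta>1$. Each of the following occurs for some $L=\sum_{j=1}^Nc_jF_j\not\equiv0$, where $c_j\neq0$ and each Euler product $F_j$ is $\zeta(s)$ times a Dirichlet polynomial:
\begin{enumerate}
\item[(a)] $d(F_i,F_j)=2N-2$ for all $i\ne j$, and $N_L(\{\beta\};0,T)\gg T$;
\item[(b)] $d(F_i,F_j)=N$ for all $i\ne j$, and $\ZZ(L)=\{\beta\}$.
\end{enumerate}
\end{theorem}

\begin{remark*}
By (a), formula \eqref{dens} may fail with $2N-2$ primes. If one asks only for the absence of isolated lines, then by (b) the least admissible bound in \eqref{hyp} lies between $N+1$ and $2N-1$. It is therefore $3$ when $N=2$. We have not determined it for $N\ge3$.
\end{remark*}

With no hypothesis at all, an isolated line is still caused by finitely many primes. Write $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$. A Dirichlet series is \emph{$p$-finite} if $P^+(n)$ is bounded on the support of its coefficients.

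\begin{theorem}\label{general}
Let $L(s)=\sum_na(n)n^{-s}$ converge absolutely for $\sigma>1$ and have an isolated line $\sigma=\beta$. Then there is $y$ such that
\[
\sum_{P^+(n)\le y}\frac{a(mn)}{n^{\rho}}=0
\]
for every zero $\rho$ on this line and every $m\ge1$ without prime factors $\le y$.

Suppose moreover that $L=\sum_jP_jF_j$, where the $P_j$ are $p$-finite and absolutely convergent for $\sigma>1$, and the $F_j$ are finitely many Euler products with $d(F_i,F_j)=\infty$ for $i\ne j$. Then every such $\rho$ is a common zero of all the $P_j$.
\end{theorem}

Every linear combination of Euler products takes the latter form once we group the terms which differ at finitely many primes.

We next ask which unions of intervals occur. Let $N\ge2$ and $c_j\ne0$, and let the $F_j$ be orthogonal, with $a_{F_j}(p)\ll1$ and $b_{F_j}(p^k)\ll p^{k\theta}$ for some $\theta<\frac12$. By \cite[Corollary 1]{R1}, the set $\ZZ(\sum_jc_jF_j)$ contains an interval $(1,1+\eta]$. Thus it has the form
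\begin{equation}\label{shape}
(1,x_1]\cup[x_2,x_3]\cup\dots\cup[x_{M-1},x_M],\qquad 1<x_1<\dots<x_M,\quad M\text{ odd}.
\end{equation}
In \cite{R2}, combinations with $k$ gaps are built from $k+1$ functions. In fact two functions suffice to produce every set \eqref{shape}, so this description is exact.

\begin{theorem}\label{converse}
Every set of the form \eqref{shape} equals $\ZZ(F_1-F_2)$ for some orthogonal Euler products with $|a_{F_j}(n)|\le1$ and $|b_{F_j}(p^k)|\le1$.
\end{theorem}

Finally, the density persists wherever the Euler products converge in the mean, which is the setting of \cite{BJ}.

\begin{theorem}\label{strip}
Let $L$ be as in Theorem \ref{main} and let $\alpha<1$. Suppose that there are $t_0,q>0$ such that each $F=F_j$ has the following properties:
\begin{enumerate}
\item[(i)] $\sum_{p,k}|b_F(p^k)|^2p^{-2k\sigma}<\infty$ for $\sigma>\alpha$;
\item[(ii)] $F$ continues holomorphically to $\sigma>\alpha$, $t\ge t_0$, and for each compact interval $I\subset(\alpha,\infty)$
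\[
\lim_{y\to\infty}\limsup_{T\to\infty}\frac1T\int_{t_0}^T\int_I\Big|F(s)-\prod_{p\le y}F_p(s)\Big|^q d\sigma\,dt=0.
\]
\end{enumerate}
Then $h$ extends to a locally integrable function on $(\alpha,\infty)$ such that $N_L(I;t_0,T)=T\int_Ih\,d\sigma+o(T)$ for every such $I$.
\end{theorem}

It is classical that Dirichlet $L$-functions satisfy (i) and (ii) with $\alpha=\frac12$ and $q=2$. By H\"older's inequality so do their products, with a smaller $q$. For Epstein zeta functions of integral binary forms the asymptotic formula is due to Lee \cite{Lee}.

Our proof of Theorem \ref{main} uses no estimates of Fourier transforms. A line carrying a positive density of zeros gives a real hypersurface in a torus on which a sum of $N$ products vanishes. For exponential polynomials this point of view appears in the work of Kurasov and Sarnak \cite{KS} and of Alon, Cohen and Vinzant \cite{ACV}. In Section \ref{curves} we show that \eqref{hyp} excludes such a hypersurface. This may be compared with the fact that $N$ minimally dependent product tensors differ in at most $N-2$ factors (see Lovitz and Petrov \cite{LP}), which concerns vanishing on the whole torus. Section \ref{mean} recalls the mean distribution of the zeros. Theorems \ref{main} and \ref{strip} are proved in Section \ref{sums}, Theorem \ref{general} in Section \ref{isolated}, and Theorems \ref{sharp} and \ref{converse} in Section \ref{examples}.

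\section{Sums of analytic curves}\label{curves}

We first show that a sum of sufficiently many boundary arcs of holomorphic discs contains a piece of a complex line.

\begin{lemma}\label{line}
Let $n\geq1$. For $p$ in a finite set $S'$, let $G_p$ be a $\C^n$-valued function, holomorphic near $|z|\le1$, with $G_p(0)=0$. Suppose that, for each $j$, the $j$-th coordinate of $G_p$ is not identically zero for at least $2n$ indices $p$. Let $U\subseteq\R^{S'}$ be open and non-empty. Then there exist $x\in\C^n$, $v\in(\C\setminus\{0\})^n$ and a smooth map $w\mapsto\theta(w)\in U$, defined near $0\in\C$, such that
\[
\sum_{p\in S'}G_p(e^{i\theta_p(w)})=x+wv.
\]
\end{lemma}

\begin{proof}
Put $\gamma_p(u)=G_p(e^{iu})$, and let $V_p$ be the complex span of the Taylor coefficients of $G_p$. We claim that the vectors $\gamma_p'(u)$, with $u$ in any open interval, span $V_p$ over $\R$. They certainly lie in $V_p$. Suppose that a real functional $\re\ell$, with $\ell$ complex linear, vanishes on them. Then $\re\ell(G_p)$ is constant on an arc, and by analyticity on the whole unit circle. So $\ell(G_p)$ is constant in the disc, hence zero, and $\ell$ vanishes on $V_p$. This proves the claim.

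The real rank of each subfamily of $(\gamma_p'(\theta_p))_{p\in S'}$ is lower semicontinuous in $\theta$. Choose $\theta\in U$ maximizing the sum of these ranks. Then all of them are constant near $\theta$. Write $v_p=\gamma'_p(\theta_p)$.

If the $v_p$ span $\C^n$ over $\R$, put $A=S'$ and $W=\C^n$. Otherwise, let $A$ be the set of $p$ which occur with a non-zero coefficient in some real linear relation among the $v_p$, and let $W$ be the real span of $(v_p)_{p\in A}$. All relations are supported on $A$. So the $v_p$ with $p\notin A$ are independent, and as they do not span $\C^n$ we have
\begin{equation}\label{few}
|S'\setminus A|\le2n-1.
\end{equation}
If $p\in A$, then $W$ is already spanned by the $v_q$ with $q\in A\setminus\{p\}$. Moving $\theta_p$ alone does not increase the rank of the subfamily indexed by $A$, so $\gamma_p'(u)\in W$ for $u$ near $\theta_p$. By the claim, $V_p\subseteq W$. Hence $W=\sum_{p\in A}V_p$ is a complex subspace. By \eqref{few} and the hypothesis, no coordinate vanishes identically on $W$.

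In both cases we may therefore choose $v\in W$ with all coordinates non-zero, and then $\C v\subseteq W$. Put $x=\sum_p\gamma_p(\theta_p)$ and keep the variables outside $A$ fixed. As a function of the remaining variables, $\sum_p\gamma_p$ takes values in $x+W$ and is a submersion at $\theta$. A smooth local right inverse, restricted to $x+\C v$, is the required map.
\end{proof}

\begin{lemma}\label{real}
Let $u$ be a smooth real-valued function near $0\in\C$, and let $K(w,z)$ be holomorphic in a polydisc centred at $(0,u(0))$. If $K(w,u(w))=0$ for all small $w$, then $K(\cdot,z)\equiv0$ for some $z$.
\end{lemma}

\begin{proof}
We may assume that $K\not\equiv0$. Let $m\ge1$ be the least order of a partial derivative of $K$ which does not vanish identically on the graph of $u$. Then some derivative $H$ of order $m-1$ vanishes on the graph, while its gradient $(H_w,H_z)$ does not vanish identically there. Applying $\partial/\partial\bar w$ and $\partial/\partial w$ to $H(w,u(w))=0$, we get
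\[
H_z\,u_{\bar w}=0,\qquad H_w+H_z\,u_w=0.
\]
Since $u$ is real, $u_w=\overline{u_{\bar w}}$. So $H_zu_w=0$, and $H_w=0$ on the graph. Hence $H_z(w,u(w))\ne0$ for $w$ in some disc. On this disc $u_{\bar w}=u_w=0$, so $u$ is a constant $z$ and $K(\cdot,z)$ vanishes there.
\end{proof}

\begin{proposition}\label{key}
Let $N\geq2$. For $1\le j\le N$ and $p$ in a finite set $S$, let $f_{j,p}$ be holomorphic near $|z|\le1$ with $f_{j,p}(0)=0$. Suppose that, for each $j\ge2$, we have $f_{j,p}\ne f_{1,p}$ for at least $2N-1$ indices $p$. If $C_1,\dots,C_N\in\C$ and $C_1\ne0$, then the zero set in $\R^S$ of
\[
\Phi(\theta)=\sum_{j=1}^NC_j\exp\Big(\sum_{p\in S}f_{j,p}(e^{i\theta_p})\Big)
\]
contains no non-empty smooth submanifold of codimension at most one.
\end{proposition}

\begin{proof}
Such a submanifold would contain the graph $\theta_q=\psi(\theta')$ of a smooth function on an open set $U\subseteq\R^{S'}$, where $q\in S$ and $S'=S\setminus\{q\}$. Put $n=N-1$ and $G_p=(G_{j,p})_{j=2}^N$, where $G_{j,p}=f_{j,p}-f_{1,p}$. For each $j$ we have $G_{j,p}\not\equiv0$ for at least $2N-2=2n$ indices $p\in S'$. Take $x$, $v$ and $\theta'(w)$ from Lemma \ref{line}, and set
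\[
u(w)=\psi(\theta'(w)),\qquad K(w,z)=C_1+\sum_{j=2}^NC_j\exp\big(x_j+wv_j+G_{j,q}(e^{iz})\big).
\]
Dividing $\Phi$ by its first exponential, we see that $K(w,u(w))=0$. By Lemma \ref{real}, $K(\cdot,z)\equiv0$ for some $z$. This is impossible, because a non-zero constant is not a linear combination of functions $e^{v_jw}$ with $v_j\ne0$.
\end{proof}

\section{On the mean distribution of the zeros}\label{mean}

The results of this section are essentially contained in \cite{JT}; we prove them in the form we need. Let $L(s)=\sum_na(n)n^{-s}\not\equiv0$ converge absolutely for $\sigma>1$. Let $\Omega$ be the compact group of completely multiplicative functions $\chi$ of modulus one, with Haar probability measure $d\chi$, and put $L_\chi(s)=\sum_na(n)\chi(n)n^{-s}$. The map $\chi\mapsto L_\chi$ is continuous for locally uniform convergence in $\sigma>1$.

If $\chi_\tau(n)=n^{-i\tau}$, then $L_{\chi\chi_\tau}(s)=L_\chi(s+i\tau)$. By the Kronecker--Weyl theorem, the $\chi_\tau$ with $T_1\le\tau\le T_2$ become equidistributed in $\Omega$ as $T_2-T_1\to\infty$. In particular they are dense, so Hurwitz's theorem and the compactness of $\Omega$ give
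\begin{equation}\label{bohr}
\ZZ(L)=\{\sigma>1\mid L_\chi(\sigma)=0\text{ for some }\chi\in\Omega\}.
\end{equation}
For a Borel set $E\subseteq(1,\infty)$ we define
\begin{equation}\label{mu}
\mu(E)=\int_\Omega N_{L_\chi}(E;0,1)\,d\chi.
\end{equation}

\begin{lemma}\label{measure}
The measure $\mu$ is locally finite and has support $\ZZ(L)$. If $I\subset(1,\infty)$ is a compact interval whose endpoints are not atoms of $\mu$, then $N_L(I;T_1,T_2)/(T_2-T_1)\to\mu(I)$ as $T_2-T_1\to\infty$.
\end{lemma}

\begin{proof}
For a continuous function $\psi$ with compact support in $\sigma>1$, write $Z_\psi(f)=\sum_{f(\rho)=0}\psi(\rho)$, with multiplicity. By Hurwitz's theorem $Z_\psi(L_\chi)$ is continuous on $\Omega$. Hence the mean over $\chi$ of the zero-counting measure of $L_\chi$ is locally finite. It is invariant under vertical translations, so it equals $d\mu(\sigma)\,dt$.

Take $\psi(s)=u(\sigma)v(t)$ with $u,v\ge0$, where $v$ is supported in $[-1,1]$ and $\int v=1$. By equidistribution,
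\begin{equation}\label{ergodic}
\frac1{T_2-T_1}\int_{T_1}^{T_2}Z_\psi(L(\cdot+i\tau))\,d\tau\longrightarrow\int_\Omega Z_\psi(L_\chi)\,d\chi=\int u\,d\mu.
\end{equation}
The integral on the left lies between the sums of $u(\beta)$ over the zeros with $T_1+1<\gamma\le T_2-1$ and over those with $T_1-1<\gamma\le T_2+1$. Therefore
\[
\frac1{T_2-T_1}\sum_{T_1<\gamma\le T_2}u(\beta)\longrightarrow\int u\,d\mu.
\]
Approximating the indicator function of $I$ from above and below gives the limit formula.

If $u$ vanishes on $\ZZ(L)$, the last display gives $\int u\,d\mu=0$. Otherwise $Z_\psi(L_\chi)$ is positive at some $\chi_\tau$. Being continuous and non-negative, it then has a positive integral. This identifies the support.
\end{proof}

\section{Zeros of sums of Euler products}\label{sums}

Let $L$ be as in Theorem \ref{main}, and put $g_{j,p}(z)=\sum_kb_{F_j}(p^k)z^k$. We take $\alpha=1$ for Theorem \ref{main}, and $\alpha$ as given for Theorem \ref{strip}. In both cases $g_{j,p}$ is holomorphic for $|z|<p^{-\alpha}$. Fix a finite set $S$ of primes such that, for each $j\ge2$, we have $g_{j,p}\ne g_{1,p}$ for at least $2N-1$ primes $p\in S$.

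\begin{lemma}\label{null}
Let $C_1(s),\dots,C_N(s)$ be holomorphic for $\sigma>\alpha$, with $C_1$ free of zeros, and let $E\subset(\alpha,\infty)$ have Lebesgue measure zero. Then, for almost every $\theta\in\R^S$, the function
\[
\Psi(s,\theta)=\sum_{j=1}^NC_j(s)\exp\Big(\sum_{p\in S}g_{j,p}(e^{i\theta_p}p^{-s})\Big)
\]
has no zero with real part in $E$.
\end{lemma}

\begin{proof}
Let $k=|S|$. We first claim that, for fixed $\beta>\alpha$, the set of $(t,\theta)\in\R^{1+k}$ with $\Psi(\beta+it,\theta)=0$ contains no smooth submanifold of dimension at least $k$. Otherwise it contains one, say $H$, of dimension exactly $k$. If $t$ is locally constant on $H$, then some slice $t=t_1$ of $H$ contains an open subset of $\R^k$. If not, the slice $t=t_1$ through a point where $dt\ne0$ on $H$ contains a hypersurface of $\R^k$. Both cases contradict Proposition \ref{key} with $f_{j,p}(z)=g_{j,p}(zp^{-\beta-it_1})$.

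The zero set of $\Psi$ in the variables $(\sigma,t,\theta)$ is a real-analytic set. Hence it is a countable union of connected real-analytic submanifolds $X$ (see \cite[\S2]{BM}). It suffices to show that the projection of each $X\cap\{\sigma\in E\}$ to $\R^k$ is a null set. This is clear if $\dim X<k$.

If $\dim X\ge k$, then by the claim $\sigma$ is not constant on $X$. By analyticity, $d\sigma\ne0$ almost everywhere on $X$. Near such points the level sets of $\sigma$ are manifolds of dimension $\dim X-1$, so the claim forces $\dim X=k$. Using $\sigma$ as a local coordinate, we see that $X\cap\{\sigma\in E\}$ is null in $X$. Its image under a smooth map to $\R^k$ is therefore null too.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix the values $\chi(p)$ for $p\notin S$, and write $\chi(p)=e^{i\theta_p}$ for $p\in S$. Then $L_\chi(s)=\Psi(s,\theta)$ with
\begin{equation}\label{Cj}
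C_j(s)=c_j\exp\Big(\sum_{p\notin S}g_{j,p}(\chi(p)p^{-s})\Big),
\end{equation}
and $C_1$ has no zeros. So Lemma \ref{null} applies; in particular $L\not\equiv0$. By \eqref{mu} and Fubini's theorem, $\mu(E)=0$ for every Borel set $E$ of Lebesgue measure zero. Hence $d\mu=h\,d\sigma$ by the Radon--Nikodym theorem, and Lemma \ref{measure} gives \eqref{dens} and the assertion on the support. The case $I=\{\beta\}$ of \eqref{dens} is the bound $o(T)$. Finally, an isolated point of the support of $\mu$ would be an atom. \qed

\subsection{Proof of Theorem \ref{strip}}
Consider an open disc with closure in $\sigma>\alpha$, and the Hilbert space of square-integrable holomorphic functions on it. For fixed $j$, the functions $g_{j,p}(\chi(p)p^{-s})$ are independent random elements of this space with mean zero. By (i) their second moments are summable, so their sum converges almost surely.

Put $L_y=\sum_jc_j\prod_{p\le y}F_{j,p}$. It follows that, for almost every $\chi$, the twists $(L_y)_\chi$ converge locally uniformly in $\sigma>\alpha$ to a continuation of $L_\chi$. Likewise the functions \eqref{Cj} are holomorphic there and $C_1$ has no zeros. Thus \eqref{mu} defines a measure on $(\alpha,\infty)$, which vanishes on null sets by Lemma \ref{null}. It remains to prove the convergence in \eqref{ergodic}, with a finite limit, when $\psi\geq0$ is supported in $\sigma>\alpha$ and $T_1$ is large and fixed. The counting argument of Lemma \ref{measure} then applies unchanged.

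Choose $\sigma_0$ so large that $|L(\sigma_0+it)|\ge c>0$ for all $t$, and that the support of $\psi$ lies in the interior of a closed disc $\Delta\subset\{\sigma>\alpha\}$ centred at $\sigma_0$. Let $\|\cdot\|$ be the supremum norm on $\Delta$. Since $|f|^q$ is subharmonic for holomorphic $f$, (ii) gives
\begin{equation}\label{approx}
\lim_{y\to\infty}\limsup_{T\to\infty}\frac1T\int_{T_1}^T\|(L-L_y)(\cdot+i\tau)\|^q\,d\tau=0.
\end{equation}

Let $\tau$ be uniformly distributed on $[T_1,T]$ and let $T\to\infty$. For fixed $y$, the Kronecker--Weyl theorem shows that $L_y(\cdot+i\tau)\to(L_y)_\chi$ in law, with respect to $\|\cdot\|$. By \eqref{approx} and \cite[Theorem 3.2]{Bi}, also $L(\cdot+i\tau)\to L_\chi$ in law. As $Z_\psi$ is continuous at every $f\not\equiv0$, we get $Z_\psi(L(\cdot+i\tau))\to Z_\psi(L_\chi)$ in law.

If $|f(\sigma_0)|\ge c$, Jensen's formula gives
\[
Z_\psi(f)^2\ll(1+\log^+\|f\|)^2\ll1+\|f\|^q.
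\]
Each $L_y$ is bounded in closed vertical strips in $\sigma>\alpha$, so by \eqref{approx} the second moments of $Z_\psi(L(\cdot+i\tau))$ stay bounded. Hence the means converge to the mean of $Z_\psi(L_\chi)$, which is finite. \qed

\section{Dirichlet series with an isolated line}\label{isolated}

\begin{proof}[Proof of Theorem \ref{general}]
Choose $0<\eps<\beta-1$ with $\ZZ(L)\cap[\beta-\eps,\beta+\eps]=\{\beta\}$. By \eqref{bohr}, all zeros of all twists $L_\chi$ in the strip $|\sigma-\beta|\le\eps$ lie on $\sigma=\beta$. Each $L_\chi$ is free of zeros on some circle $|s-\beta|=r$ with $0<r<\eps$. By the compactness of $\Omega$, there is $\delta>0$ such that each $L_\chi$ satisfies $|L_\chi|>\delta$ on some such circle. Fix $y$ with
\[
2\sum_{P^+(n)>y}|a(n)|n^{-\beta+\eps}<\delta.
\]

Let $\rho$ be a zero of $L$ on $\sigma=\beta$. Vertical translates of $L$ are twists, so there is a disc $D$, with centre $\rho$ and radius less than $\eps$, such that $|L|>\delta$ on $\partial D$. Let $\Omega_y$ be the group of $\chi\in\Omega$ with $\chi(p)=1$ for $p\le y$. Let $k(n)$ count the prime factors of $n$ exceeding $y$, with multiplicity. For $\chi\in\Omega_y$ and $|z|\le1$ put
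\[
L(s,z)=\sum_na(n)\chi(n)z^{k(n)}n^{-s}.
\]
On $\partial D$ we have $|L(s,z)-L(s)|<\delta$, and so $L(s,z)\ne0$. Hence the functions
\[
Q_l(z)=\frac1{2\pi i}\int_{\partial D}\big(i(s-\rho)\big)^l\,\frac{\partial_sL(s,z)}{L(s,z)}\,ds,\qquad l\ge0,
\]
are continuous for $|z|\le1$ and holomorphic for $|z|<1$. They are the power sums of the numbers $i(\rho'-\rho)$, where $\rho'$ runs over the zeros of $L(\cdot,z)$ in $D$.

For $|z|=1$ the function $L(\cdot,z)$ is a twist of $L$, so these numbers are real. Thus each $Q_l$ is real on the unit circle, and therefore constant. Consequently $L_\chi=L(\cdot,1)$ has the same zeros in $D$ as $L(\cdot,0)$, which does not depend on $\chi$. Since $L(\rho)=0$, we obtain
\begin{equation}\label{frozen}
L_\chi(\rho)=0\qquad\text{for all }\chi\in\Omega_y.
\end{equation}
Multiplying by $\overline{\chi(m)}$ and integrating over $\Omega_y$ gives the first assertion.

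The second assertion is trivial if there is only one term. If there are $N\geq2$ terms, increase $y$ so that the $P_j$ involve only primes $\le y$. Choose a finite set $S$ of primes $>y$ such that any two of the $F_j$ differ at $2N-1$ or more primes of $S$. By \eqref{frozen}, the function $\Phi$ of Proposition \ref{key} with
\[
f_{j,p}(z)=\sum_kb_{F_j}(p^k)p^{-k\rho}z^k,\qquad C_j=P_j(\rho)\prod_{p\notin S}F_{j,p}(\rho)
\]
vanishes identically. Any index may play the role of $j=1$ there, so $P_j(\rho)=0$ for all $j$.
\end{proof}

\section{Combinations with prescribed lines and strips of zeros}\label{examples}

\subsection{Proof of Theorem \ref{sharp}}
Put $\omega=e^{2\pi i/N}$, $c_j=\omega^j$ and $w_p=p^{\beta-s}$. Let $r>0$ satisfy $r\le p^{-\beta}$ for all the primes used below, so that the $F_j$ we define are Euler products. Given a finite set $S$ of primes, let $Q$ be their product and let $e_m$ be the $m$-th elementary symmetric function of $(w_p)_{p\in S}$.

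For (a), take $|S|=2N-2$ and $F_j(s)=\zeta(s)\prod_{p\in S}(1+r\omega^jw_p)$. Any two of these differ exactly at the primes of $S$. The only $m\in[0,2N-2]$ with $N\mid m+1$ is $N-1$, so
\[
L(s)=\zeta(s)\sum_{m=0}^{2N-2}r^me_m\sum_{j=1}^N\omega^{j(m+1)}=Nr^{N-1}\zeta(s)\sum_{n\in\mathcal D}n^{\beta-s},
\]
where $\mathcal D$ is the set of divisors of $Q$ with $N-1$ prime factors. This set is stable under $n\mapsto Q/n$. Hence
\[
R(t)=Q^{it/2}\sum_{n\in\mathcal D}n^{-it}=\sum_{n\in\mathcal D}\cos\Big(t\log\frac n{\sqrt Q}\Big)
\]
is real. We have $R(0)>0$, and $R$ has mean zero because $Q$ is not a square. Being almost periodic, $R$ therefore takes both signs in every interval of some fixed length. So $L$ has $\gg T$ zeros on $\sigma=\beta$ up to height $T$.

For (b), take $|S|=N-1$, a prime $q\notin S$, and
\[
F_j(s)=\zeta(s)(1+r^{N-1}\omega^{-j}w_q)\prod_{p\in S}(1+r\omega^jw_p).
\]
Any two of these differ at exactly $N$ primes. The same computation gives
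\[
L(s)=Nr^{N-1}\zeta(s)\big(Q^{\beta-s}+q^{\beta-s}\big),
\]
so $\ZZ(L)=\{\beta\}$. \qed

\subsection{Proof of Theorem \ref{converse}}
Denote the set \eqref{shape} by $Z$. We shall choose $b_p\in[0,1]$, with $b_2=0$ and $b_p=1$ for all large $p$, and put
\[
F_1(s)=\exp\Big(\sum_{p\equiv1\,(4)}\frac{b_p}{p^s}\Big),\qquad F_2(s)=\exp\Big(-\sum_{p\equiv3\,(4)}\frac{b_p}{p^s}\Big).
\]
These products are orthogonal and satisfy the required bounds. By \eqref{bohr}, we have $\sigma\in\ZZ(F_1-F_2)$ if and only if $\sum_pb_p\chi(p)p^{-\sigma}\in2\pi i\mathbb Z$ for some $\chi$.

Call a term $b_pp^{-\sigma}$ \emph{dominant} if it exceeds the sum of all the others. By the polygon inequality, applied after collecting a small tail into a single side, the value $0$ is attained for some $\chi$ if and only if no term is dominant (cf.\ \cite{SV}). It is thus enough to arrange that $\sum_pb_pp^{-x_1}<2\pi$, and that a dominant term exists exactly when $\sigma\notin Z$.

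Put $x_0=1$ and let $Y\to\infty$. For $0\le l\le M$, the prime number theorem provides a set $S_l$ of primes of size $(1+o(1))Y^{M+1-l}$, with $|S_l|=3$ for even $l$ and $|S_l|=1$ for odd $l$. Set
\[
b_p=\frac{\lambda_l}{|S_l|}\,Y^{-(x_0+\dots+x_l)}\qquad(p\in S_l),
\]
where $\lambda_0=1$ and $\lambda_1,\dots,\lambda_M$ are to be determined. Uniformly for $1\le\sigma\le x_M$ we have
\[
B_l(\sigma):=\sum_{p\in S_l}\frac{b_p}{p^\sigma}=\lambda_l(1+o(1))Y^{-E_l(\sigma)},\qquad E_l(\sigma)=x_0+\dots+x_l+(M+1-l)\sigma.
\]
Choose $Y'>\max S_0$ so large that
\begin{equation}\label{tail}
\frac1{Y'}+\sum_{p>Y'}p^{-x_1}=o\big(Y^{-E_0(x_M)}\big).
\end{equation}
Put $b_p=1$ for $p>Y'$, and $b_p=0$ for all remaining primes.

For $i=1,\dots,M$ we impose the condition
\begin{equation}\label{system}
2B_{l(i)}(x_i)=\sum_pb_pp^{-x_i},
\end{equation}
where $l(i)$ is the odd one of $i-1$ and $i$. Since $E_l(\sigma)-E_{l-1}(\sigma)=x_l-\sigma$, the number $E_l(x_i)$ is minimal exactly for $l=i-1$ and $l=i$, and this minimum is at most $E_0(x_M)$. Multiply the $i$-th equation by $Y^{E_i(x_i)}$. By \eqref{tail}, we get a linear system in $\lambda_1,\dots,\lambda_M$ which tends to the non-singular system $\lambda_i=\lambda_{i-1}$. So for large $Y$ there is a solution with $\lambda_l=1+o(1)$. In particular $0\le b_p\le1$ and $\sum_pb_pp^{-x_1}<2\pi$.

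For odd $l$, the single term $B_l(\sigma)$ is dominant if and only if
\[
q_l(\sigma):=B_l(\sigma)^{-1}\sum_pb_pp^{-\sigma}<2.
\]
The function $q_l$ is strictly convex on $(1,\infty)$. If $l<M$, it equals $2$ at $x_l$ and $x_{l+1}$ by \eqref{system}, so $q_l<2$ exactly on $(x_l,x_{l+1})$. The prime in $S_M$ is the smallest one used, so $q_M$ is strictly decreasing, and $q_M<2$ exactly on $(x_M,\infty)$. These intervals form the complement of $Z$.

No other term is dominant for $1<\sigma\le x_M$. Indeed, the three terms of an even block are asymptotically equal, and by \eqref{tail} each term with $p>Y'$ is smaller than $B_0(\sigma)$. Hence $\ZZ(F_1-F_2)=Z$. \qed

\end{document}
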